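\documentclass[oneside,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Moments of weighted sums of finite Riesz products with small gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonami, Lata{\l}a, Nayar and Tkocz showed that the normalized Riesz products $\prod_{j\le k}(1+\cos(n_jt))$ are equivalent in $L^p$ to the unit vector basis of $\ell^p$, also with vector coefficients, when the ratios $n_{j+1}/n_j$ exceed a large constant depending on $p\ge1$. We prove that this equivalence holds for all Hadamard lacunary sequences if and only if $p$ is an integer. For non-integer $p$, every gap ratio above $2\cos(\pi/7)=1.80\ldots$ is sufficient, while the ratio $\sqrt2$ is not. Thus the critical ratio is a bounded, non-monotone function of $p$.
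\end{abstract}

\maketitle

{\footnotesize
\noindent{\em 2020 Mathematics Subject Classification.} Primary: 42A55; Secondary: 42A05.

\noindent{\em Key words.} Riesz products, Hadamard gaps, moment estimates, positive Fourier coefficients.}

\section{Introduction}

Let $\T=\R/2\pi\Z$. Unless stated otherwise, integrals and norms $\|\cdot\|_p$ refer to the normalized Haar measure on $\T$. A sequence $(n_j)_{j\ge1}$ of positive integers defines the finite Riesz products
\[
R_0\equiv1,\qquad R_k(t)=\prod_{j=1}^k(1+\cos(n_jt)),\quad k\ge1.
\]
Given $p\ge1$, we ask when there are constants $c,C>0$ such that
\begin{equation}\label{main}
c\sum_{k=0}^N\|v_k\|^p\int R_k^p\ \le\ \int\Big\|\sum_{k=0}^Nv_kR_k\Big\|^p\ \le\ C\sum_{k=0}^N\|v_k\|^p\int R_k^p
\end{equation}
for all $N$ and all vectors $v_k$ in an arbitrary normed space $(E,\|\cdot\|)$.

The problem goes back to Wojciechowski, who asked about the lower bound for $p=1$. For products of independent random variables it was solved by Lata{\l}a \cite{La} when $p=1$, and by Damek, Lata{\l}a, Nayar and Tkocz \cite{DLNT} for general $p$. Through a theorem of Meyer \cite{Mey}, these papers also give the scalar case of \eqref{main} when $\sum n_j/n_{j+1}<\infty$.

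Bonami, Lata{\l}a, Nayar and Tkocz \cite[Theorem 1]{BLNT} proved \eqref{main} under a gap condition $n_{j+1}/n_j\ge d_p$. Their values are $d_1=3$, $d_p=(10^{12}/(p-1))^{3/(p-1)}$ for $1<p\le2$, and $d_p=10^{10p^2}$ for $p>2$. For scalars and even integers $p$ they note that $p+1$ suffices. They ask whether the best $d_p$ increases with $p$, and whether a single value works for all $p$.

It is natural to expect that any Hadamard gap condition is enough. This turns out to be true exactly for integer exponents.

\begin{thm}\label{thm:main}
Let $p\ge1$ and $q>1$. Assume that $p$ is an integer or that $q>2\cos(\pi/7)=1.8019\ldots$. Then \eqref{main} holds for every sequence with $n_{j+1}/n_j\ge q$, $j\ge1$, with constants depending only on $p$ and $q$.

For integer $p$ it is enough to assume that, for some integer $L\ge1$,
\begin{equation}\label{gap}
n_{j+1}\ge n_j\quad\text{and}\quad n_{j+L}\ge2n_j,\qquad j\ge1,
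\end{equation}
and the constants then depend only on $p$ and $L$.
\end{thm}

In particular, Wojciechowski's question has a positive answer for every finite union of lacunary sequences. The next result shows that the restriction on $p$ is needed.

\begin{thm}\label{thm:counter}
There is a sequence of positive integers with $n_{j+1}/n_j>\sqrt2$ for all $j$ such that both inequalities in \eqref{main} fail for every non-integer $p>1$. The upper bound fails for nonnegative real coefficients. The lower bound fails for $E=\ell^\infty$ and, if $p<2$, also for $E=\R$.
\end{thm}

For this one sequence, then, \eqref{main} holds if and only if $p\ge1$ is an integer. Let $d_p^*$ be the infimum of those $q>1$ for which \eqref{main} holds uniformly over the sequences with $n_{j+1}/n_j\ge q$. The two theorems give
\[
d_p^*=1\quad\text{for }p=1,2,3,\ldots,\qquad\sqrt2\le d_p^*\le2\cos(\pi/7)\quad\text{for all other }p>1.
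\]
This answers the first question of \cite{BLNT} negatively and the second positively.

The proof of Theorem \ref{thm:main} makes no comparison with independent factors. We show that the norms $\|2^kR_k\|_p$ grow exponentially, although $2^kR_k$ has geometric mean one. This makes the normalized products almost disjointly supported, which gives the upper bound. For the lower bound we recover a coefficient by testing against the reciprocal of a Riesz product, expanded as a power series.

We have not found the exact value of $d_p^*$ for non-integer $p$, and we leave it as a question: is it $\sqrt2$?

Section \ref{sec:counter} contains the proof of Theorem \ref{thm:counter}. The tools for Theorem \ref{thm:main} are collected in Section \ref{sec:aux}. The lower bound is proved in Section \ref{sec:int} for integer $p$ and in Section \ref{sec:nonint} for the remaining exponents, and the upper bound in Section \ref{sec:upper}. Throughout we write
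\[
Y(t)=|1+e^{\ii t}|^2,\quad Y_j(t)=Y(n_jt),\quad Q_{k,l}=\prod_{k<j\le l}Y_j,\quad Q_k=Q_{0,k}=2^kR_k,\quad r_k=\frac{Q_k}{\|Q_k\|_p}.
\]
In this notation \eqref{main} compares $\int\|\sum v_kr_k\|^p$ with $\sum\|v_k\|^p$.

\section{A counterexample for non-integer $p$}\label{sec:counter}

If one factor $1+\cos$ could be replaced by $1-\cos$, a telescoping product would give a counterexample. We imitate this change of sign by first concentrating the measure $r_k^p\,\dd t$ near $t=\pi$. The method of concentration, through the marginal of a function of two variables and a product of dilates, is that of Bonami and R\'ev\'esz \cite{BR}. We use the standard fact that
\begin{equation}\label{avg}
\lim_{N\to\infty}\int\Phi(t,Nt)=\int_{\T^2}\Phi,
\end{equation}
uniformly for $\Phi$ in compact subsets of $C(\T^2)$.

\begin{lem}\label{lem:peak}
Let $p>1$ be a non-integer and $d=\lceil p\rceil+1$. The positive continuous function
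\[
g(t)=\frac1{2\pi}\int_0^{2\pi}Y(u)^pY(du+t)^p\,\dd u
\]
attains its maximum on $\T$ only at $t=\pi$.
\end{lem}

\begin{proof}
The Fourier coefficients of $Y^p$ are $c_s=c_{-s}=\binom{2p}{p+s}$, so that
\[
\frac{c_{s+1}}{c_s}=\frac{p-s}{p+s+1},\qquad s\ge0.
\]
Hence $|c_s|$ decreases for $s\ge0$, $c_1>0$ and $c_d<0$. For $s>p$ we have $|c_{s+1}/c_s|\le(s/(s+1))^{2p+1}$. Indeed, this is the inequality $\operatorname{artanh}(ax)\ge a\operatorname{artanh}x$ with $a=2p+1$ and $x=1/(2s+1)$. In particular $|c_{ds}|\le s^{-2p-1}|c_d|$. If $p<2$, then also $|c_s|\le(2/s)^3|c_2|\le s^{-2}c_1$ for $s\ge2$, because $|c_2|\le c_1/4$. So in all cases
\[
|c_sc_{ds}|\le s^{-5}c_1|c_d|,\qquad s\ge2.
\]
Now $g(t)=\sum_sc_sc_{ds}e^{\ii st}$ and $1-\cos su\le s^2(1-\cos u)$. Therefore
\[
g(\pi)-g(\pi+u)=2\sum_{s\ge1}(-1)^sc_sc_{ds}(1-\cos su)\ge2c_1|c_d|(1-\cos u)\Big(1-\sum_{s\ge2}s^{-3}\Big),
\]
which is positive for $u\ne0$ in $\T$.
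\end{proof}

\begin{prop}\label{prop:block}
There is an absolute constant $A$ with the following property. For every non-integer $p>1$ and every $K\ge1$ there is a finite sequence of positive integers, with consecutive ratios greater than $\sqrt2$, whose last $K$ normalized products satisfy $\|\max_kr_k\|_p<A$.
\end{prop}

\begin{proof}
For a large integer $a$ put $\mu=\lceil2^{a-1}\sqrt2\,\rceil$ and $M=\lceil\mu\sqrt2\,\rceil$. Consecutive ratios in the list
\begin{equation}\label{list}
1,\ 2,\ \ldots,\ 2^{a-1},\ \mu,\ M,\ 2M,\ \ldots,\ 2^{K-1}M
\end{equation}
exceed $\sqrt2$. For $1\le j\le K$ let
\[
\Phi_j(t,u)=Y(\mu u+t)\prod_{i=0}^{a-1}Y(2^iu)\prod_{i=0}^{j-1}Y(2^iMu).
\]
The two products telescope, and
\[
\Phi_j(\pi,u)=4\sin^2(\mu u/2)\,\frac{\sin^2(2^{a-1}u)}{\sin^2(u/2)}\,\frac{\sin^2(2^{j-1}Mu)}{\sin^2(Mu/2)}.
\]
On $|x|\le2^a\pi$ the function $4^{-a}\Phi_j(\pi,2^{-a}x)$ is at most $4^{K+1}\min(1,\pi^2/x^2)$. Extend it by zero to $\R$. As $a\to\infty$ we have $2^{-a}\mu\to1/\sqrt2$ and $2^{-a}M\to1$, so it converges in $L^p(\R)$ to
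\[
\gamma(x)\sin^2(2^{j-1}x),\qquad\text{where }\gamma(x)=16x^{-2}\sin^2(x/\sqrt8).
\]
Each of these limits has norm at least $\frac12\min_{[0,\pi]}\gamma>0$. All of them are dominated by $\gamma$, whose norm is at most $\max(\|\gamma\|_{L^1(\R)},\|\gamma\|_\infty)$.

For a probability measure $\nu$ on $\T$ put $\mathcal A(\nu)=\big\|\max_j\Phi_j/\|\Phi_j\|\big\|$, with both norms taken in $L^p(\dd\nu(t)\,\dd u/2\pi)$. We have shown that $\mathcal A(\delta_\pi)<A$ for an absolute constant $A$, once $a$ is large. Fix such an $a$. The function $\mathcal A$ is weak-$*$ continuous.

Consider the measures $r_k^p\,\dd t/2\pi$ that come from finite sequences $n_1,\ldots,n_k$ with ratios at least $2$, including the empty sequence. Let $\mathcal M$ be their weak-$*$ closure. Append $N$ and $dN+1$ to such a sequence and let $N\to\infty$. By \eqref{avg}, the continuous map $\nu\mapsto g\nu/\int g\,\dd\nu$ sends $\mathcal M$ into itself. Iterating it on the Haar measure, we obtain $\delta_\pi\in\mathcal M$ from Lemma \ref{lem:peak}. So we can choose $n_1,\ldots,n_k$ whose measure $\nu$ satisfies $\mathcal A(\nu)<A$.

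Finally append the list \eqref{list} multiplied by $N$, with $N\mu$ replaced by $N\mu+1$. For large $N$ all ratios exceed $\sqrt2$. The last $K$ products are $Q_k(t)\Phi_j(t,Nt)$. By \eqref{avg}, the norm of the maximum of their normalizations tends to $\mathcal A(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
A finite sequence given by Proposition \ref{prop:block} works for an open set of exponents. So, for each $K$, finitely many of them serve all $p$ in the compact set
\[
Z_K=\{p\in[1,K]:\operatorname{dist}(p,\Z)\ge1/K\}.
\]
We concatenate these blocks for $K=2,3,\ldots$, multiplying each by a large integer $N$. If $Q$ is the product built so far and $\tilde Q_j$ are the products of the next block, the new products are $Q(t)\tilde Q_j(Nt)$. By \eqref{avg}, as $N\to\infty$ the norm of the maximum of the last $K$ normalized products tends to its value for the block alone, uniformly in $p\in Z_K$.

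We thus obtain one sequence with ratios above $\sqrt2$ and the following property. For each non-integer $p>1$ and each large $K$, there is a set $I$ of $K$ indices such that $r^*=\max_{k\in I}r_k$ satisfies $\|r^*\|_p\le2A$. By H\"older's inequality,
\[
K=\int\sum_{k\in I}r_k^p\le\int(r^*)^{p-1}\sum_{k\in I}r_k\le(2A)^{p-1}\Big\|\sum_{k\in I}r_k\Big\|_p,
\]
whereas the upper bound would make the last norm $O(K^{1/p})$. The lower bound, applied to the unit vectors of $\ell^\infty$, would give $cK\le(2A)^p$. For $p<2$ and $E=\R$, averaging it over all choices of signs would give $cK\le\int(\sum_{k\in I}r_k^2)^{p/2}\le(2A)^pK^{p/2}$. Each of these is false for large $K$.
\end{proof}

\section{Auxiliary general results}\label{sec:aux}

From now on the hypotheses of Theorem \ref{thm:main} are in force, so \eqref{gap} holds for some $L$. The letters $c,C$ denote positive constants that depend only on $p$ and $L$ (or $q$) and may change from line to line. Put $n_0=1$, $D_0=0$ and $D_k=n_1+\dots+n_k$. Then
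\begin{equation}\label{sizes}
D_k\le2Ln_k,\qquad n_j\le2^{1-(k-j)/L}n_k\quad(0\le j\le k).
\end{equation}
We regard trigonometric polynomials as Laurent polynomials in $z=e^{\ii t}$.

For an interval $I\subset\Z$, let $S_I$ be the Fourier projection onto $I$. We need Rubio de Francia's inequality \cite{RdF} in its periodic form: for $2\le s<\infty$ and any family of disjoint intervals $I$,
\begin{equation}\label{rdf}
\Big\|\Big(\sum_I|S_Iu|^2\Big)^{1/2}\Big\|_s\le C_s\|u\|_s,
\end{equation}
where $C_s$ depends only on $s$.

\begin{lem}\label{lem:growth}
For $0\le k\le l$ we have $\|Q_l\|_p\ge c\,2^{(l-k)/2}\|Q_k\|_p$.
\end{lem}

\begin{proof}
If $p$ is an integer, then $Q_k^p$ and $Y_{k+1}^p$ have nonnegative Fourier coefficients. Hence $\int Q_{k+1}^p\ge\int Q_k^p\int Y^p\ge2^p\int Q_k^p$, which is more than we need.

Now let $q>2\cos(\pi/7)$. Since $2\cos(\pi/7)$ is the largest root of $x^3-x^2-2x+1$, we can choose $\ve>0$ with
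\begin{equation}\label{eps}
1+\frac1{2(q-1)}\le(1-\ve)q,\qquad2+\frac1{q-1}\le(1-2\ve)q^2.
\end{equation}
Let $P_j=\prod_{i=1}^j(1+z^{n_i})$, so that $Q_j=|P_j|^2$. The spectrum of $P_j$ lies in $[0,D_j]$, and $D_j\le n_{j+1}/(q-1)$. We shall show that pieces of $P_k$ reappear many times in $P_l$.

Call an integer $\xi\in[0,D_j]$ \emph{free at level $j$} if $\max(\xi,D_j-\xi)\le(1-\ve)n_{j+1}$. Its \emph{children} are the points $\xi$ and $\xi+n_{j+1}$ at level $j+1$. Since $P_{j+1}=P_j+z^{n_{j+1}}P_j$, each child $\xi'$ of a free point $\xi$ satisfies
\begin{equation}\label{copy}
\widehat{P_{j+1}}(\xi'+\eta)=\widehat{P_j}(\xi+\eta),\qquad|\eta|<\ve n_{j+1}.
\end{equation}
Let $x\ge y$ be the distances from $\xi$ to the two ends of $[0,D_j]$. The corresponding distances for the children are $\{x,y+n_{j+1}\}$ and $\{x+n_{j+1},y\}$. The first child is free, by $y\le D_j/2$ and \eqref{eps}. If the second is not, then $x+n_{j+1}>(1-\ve)n_{j+2}$, and so
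\[
y+n_{j+1}+n_{j+2}<D_j+2n_{j+1}+\ve n_{j+2}\le(1-\ve)n_{j+3}.
\]
In that case both children of the first child are free. Thus every free point has at least two free grandchildren, reached through free children.

Two free points of level $j$ differ by at most $(1-\ve)n_{j+1}$. Hence, for $i\le j$, the children of an $\ve n_{i+1}$-separated set of free points are distinct and again $\ve n_{i+1}$-separated. It follows that a free point $\xi$ of level $i$ has at least $2^{\lfloor(l-i)/2\rfloor}$ such separated descendants at level $l$. By \eqref{copy} and \eqref{rdf},
\begin{equation}\label{piece}
\|S_IP_i\|_{2p}\le C2^{-(l-i)/4}\|P_l\|_{2p}
\end{equation}
for $I=[\xi,\xi+b)$ with $b\le\ve n_{i+1}$. Any interval of free points of level $i$ splits into at most $1+1/\ve$ intervals of this kind, so it satisfies \eqref{piece} too.

Take $I_0=\{0\}$ and $I_i=(D_{i-1}/2,D_i/2]$. These consist of free points of level $i$, because $D_{i-1}/2+n_i\le(1-\ve)n_{i+1}$. In particular they lie below $n_{i+1}$, so $S_{I_i}P_k=S_{I_i}P_i$ for $i\le k$. The coefficients of $P_k$ are symmetric about $D_k/2$, whence
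\[
\|P_k\|_{2p}\le3\|S_{[0,D_k/2]}P_k\|_{2p}\le3\sum_{i=0}^k\|S_{I_i}P_i\|_{2p}\le C2^{-(l-k)/4}\|P_l\|_{2p}.
\]
It remains to square this inequality.
\end{proof}

Small moments grow more slowly. The proof is the classical majorization of the exponential of a lacunary sum by a Riesz product.

\begin{lem}\label{lem:small}
There is $\delta\in(0,1)$, depending only on $L$, such that for $0\le k\le l$ and every trigonometric polynomial $U\ge0$ of degree at most $2D_k$,
\[
\int UQ_{k,l}^\delta\le C2^{\delta(l-k)/4}\int U.
\]
\end{lem}

\begin{proof}
We have $\int\log Y=0$. Truncating $\log Y$ from below and approximating uniformly, we find a real trigonometric polynomial $h$ of mean zero, of degree $d$ say, with $\log Y\le h+\frac18\log2$. Choose $s$ such that $n_{j+s}>(4L+2d)n_j$ for all $j\ge0$. Choose $\delta$ so small that $x=s\delta\|h\|_\infty$ satisfies $x^2\le\frac\delta8\log2$. Then $x\le1$, and so $e^{s\delta h}\le1+x^2+s\delta h$.

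Split $\{k+s,\ldots,l\}$ into its $s$ residue classes $\mathcal J$ modulo $s$. For $j\in\mathcal J$ we have $n_j>2D_k+d\sum_{i\in\mathcal J,\,i<j}n_i$. The integral in the middle below therefore factorizes:
\[
\int U\prod_{j\in\mathcal J}e^{s\delta h(n_jt)}\le\int U\prod_{j\in\mathcal J}\big(1+x^2+s\delta h(n_jt)\big)=(1+x^2)^{|\mathcal J|}\int U.
\]
H\"older's inequality over the classes gives $\int UQ_{k,l}^\delta\le4^s2^{\delta(l-k)/8}e^{x^2(l-k)}\int U$, as required.
\end{proof}

Let $F_D$ be the Fej\'er kernel with coefficients $(1-|\xi|/D)_+$. Put $\mathcal K_D=2F_{2D}+F_D$ for $D\ge1$, and $\mathcal K_0=1$. Then $\mathcal K_D\ge0$, $\int\mathcal K_D\le3$ and $\deg\mathcal K_D\le2D$. Convolution with $2F_{2D}-F_D$ fixes polynomials of degree at most $D$, so
\begin{equation}\label{major}
u\le\mathcal K_D*u\qquad\text{if }u\ge0\text{ and }\deg u\le D.
\end{equation}

\begin{lem}\label{lem:disjoint}
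There is $\rho<1$, depending only on $p$ and $L$, such that $\|\min(r_k,r_l)\|_p\le C\rho^{|k-l|}$ for all $k,l\ge0$.
\end{lem}

\begin{proof}
Let $k\le l$. By Lemma \ref{lem:growth},
\[
\min(r_k,r_l)^p\le r_k^{p-\delta}r_l^\delta\le C2^{-\delta(l-k)/2}r_k^pQ_{k,l}^\delta.
\]
By \eqref{major} and Jensen's inequality, $r_k^p\le U:=3^{p-1}\mathcal K_{D_k}*r_k^p$. Since $\int U\le3^p$, Lemma \ref{lem:small} finishes the proof.
\end{proof}

Taking $k=0$, we see that $\sum_jr_j^p<\infty$ almost everywhere. Define a partition of unity and the associated local norms by
\[
\chi_i=\frac{r_i^p}{\sum_{j\ge0}r_j^p},\qquad\|f\|_{(i)}=\Big(\int\|f\|^p\chi_i\Big)^{1/p},\qquad i\ge0.
\]
Since $r_j^p\chi_i\le\min(r_i,r_j)^p$, we have
\begin{equation}\label{local}
\int\|f\|^p=\sum_i\|f\|_{(i)}^p,\qquad\|r_j\|_{(i)}\le C\rho^{|i-j|}.
\end{equation}

A finite sum $f=\sum_ja_jr_j$ with real coefficients will be called \emph{normalized (at $k$)} if $|a_j|\le|a_k|=1$ for all $j$. The next lemma reduces the lower bound to such sums. It adapts the commutator argument known for matrices with off-diagonal decay; see \cite{Sj,ABK}.

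\begin{lem}\label{lem:reduce}
Suppose that for some $c_0>0$ one of the following holds:
\begin{itemize}
\item[(i)] $\sup_i\|f\|_{(i)}\ge c_0$ for every normalized $f$;
\item[(ii)] $p>1$ and $\|f\|_p\ge c_0$ for every normalized $f$.
\end{itemize}
Then the lower bound in \eqref{main} holds, with a constant depending only on $c_0$, $p$ and $L$ (or $q$).
\end{lem}

\begin{proof}
For $f=\sum v_jr_j$ and real weights $w_j\ge0$, \eqref{local} gives
\begin{equation}\label{comm}
\Big\|\sum_jw_jv_jr_j\Big\|_{(i)}\le w_i\|f\|_{(i)}+C\sum_j|w_j-w_i|\rho^{|i-j|}\|v_j\|.
\end{equation}

Assume (ii). Let $f$ be normalized at $k$ and take $w_j=(1-|j-k|/M)_+$. The sum on the left of \eqref{comm} is then normalized. The sequence $(w_{i+s}-w_i)_{i\in\Z}$ has $\ell^p$ norm at most $|s|(2M)^{1/p}/M$. Taking $\ell^p$ norms in $i$, we get
\[
c_0\le(2M)^{1/p}\big(\sup_i\|f\|_{(i)}+C/M\big).
\]
As $p>1$, a large integer $M$ yields (i) with a smaller constant.

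Assume (i). Applying a real norming functional of the longest coefficient, we see that $c_0\max_j\|v_j\|\le\sup_i\|\sum v_jr_j\|_{(i)}$ for vector coefficients. Fix $f=\sum v_jr_j$ and $k$. Put $w_j=e^{-\theta|j-k|}$ and $\mu=\max_jw_j\|v_j\|$. Since $|w_j-w_i|\le(e^{\theta|i-j|}-1)w_j$, inequality \eqref{comm} gives
\[
c_0\mu\le\sup_iw_i\|f\|_{(i)}+C\mu\sum_{s\in\Z}(e^{\theta|s|}-1)\rho^{|s|}.
\]
For small $\theta>0$ the last term is at most $c_0\mu/2$. Hence
\[
\|v_k\|^p\le\mu^p\le(2/c_0)^p\sum_ie^{-p\theta|i-k|}\|f\|_{(i)}^p,
\]
and we sum over $k$.
\end{proof}

To divide by Riesz products, we move their zeros off the circle. Given an integer $n\ge2$, put $\tau=1-n^{-4}$ and
\[
Y_j^\tau=z^{-n_j}(1+\tau z^{n_j})^2,\qquad Q_{k,l}^\tau=\prod_{k<j\le l}Y_j^\tau,\qquad G_{k,l}=\prod_{k<j\le l}(1+\tau z^{n_j})^{-2},\qquad\beta_j=\frac{Y_j}{Y_j^\tau}.
\]
Thus $1/Q^\tau_{k,l}=z^{D_l-D_k}G_{k,l}$. The functions $G_{k,l}$ and $\beta_j$ are holomorphic near the closed unit disc, and $|G_{k,l}|\le n^{8(l-k)}$ on the circle. We write $[F]_0$ for the constant term of the Laurent series of a rational function $F$ at $0$. It equals $\int F$ if $F$ has no pole in $0<|z|\le1$.

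\begin{lem}\label{lem:beta}
Let $m\ge0$ and let $\omega\ge0$ be a trigonometric polynomial of degree at most $3pD_m$. Let $\beta$ be the product of the $\beta_j$ over a subset of $\{m+1,\ldots,m+n\}$. Then $|\beta|\le2$ on the circle and $\int\omega|\beta-1|\le\frac Cn\int\omega$.
\end{lem}

\begin{proof}
For $|w|=1$ we have $|1+\tau w|^2=(1-\tau)^2+\tau|1+w|^2$. So $|\beta_j|\le1/\tau$ and $|\beta|\le\tau^{-n}\le2$. Moreover $|\beta_j-1|\le b(n_jt)$, where $b(t)=3(1-\tau)/|1+\tau e^{\ii t}|$, and $\int b\le\|b\|_2\le3n^{-2}$. For $j>m$, by \eqref{sizes},
\[
\int\omega(t)b(n_jt)=\sum_{|s|\le6pL}\hat\omega(sn_j)\hat b(-s)\le Cn^{-2}\int\omega.
\]
Now use $|\beta-1|\le2\sum_j|\beta_j-1|$.
\end{proof}

Finally, \eqref{sizes} lets us fix an integer $L_0=L_0(p,L)\ge1$ such that for every $k\ge0$,
\begin{equation}\label{defm}
m=\max(k-L_0,0)\quad\text{satisfies}\quad9pD_m\le n_k.
\end{equation}

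\section{Lower bound for integer $p$}\label{sec:int}

Let $p$ be an integer. Fix $k\ge0$, take $m$ from \eqref{defm}, and for $j\ge m$ put
\[
\omega=Q_m^p,\qquad W_j=\int\omega Q_{m,j},\qquad\kappa_j=\frac{W_j}{\|Q_m\|_p^{p-1}\|Q_j\|_p}=\int r_m^{p-1}r_j.
\]
Multiplication by $Y_j$ at least doubles the integral of a polynomial with nonnegative coefficients. Therefore
\begin{equation}\label{pos}
W_j\ge2^{j-l}W_l,\qquad W_j\ge2^{l-m}\int\omega Q_{l,j}\qquad(m\le l\le j).
\end{equation}
H\"older's inequality gives $\kappa_j\le1$. Since $\|Q_k\|_p\le4^{k-m}\|Q_m\|_p$, we also have $\kappa_k\ge2^{-L_0}$.

The following lemma constructs the test function. It is essential that the constant in (d) does not depend on the number of prescribed signs.

\begin{lem}\label{lem:test}
There is $C_1=C_1(p,L)$ such that for every $M\ge1$ there are $C'$ and $n'$, depending only on $p,L,M$, with the following property. Let $k\le K\le k+M$, let $\ve_k,\ldots,\ve_K\in\{-1,1\}$, let $n\ge n'$ and put $J=m+n$. Then there is a continuous function $\psi$ on $\T$ such that
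\begin{itemize}
\item[(a)] $|\psi|\le C'n^{8n}r_m^{p-1}$, and if $k\ge1$ then $\hat\psi(\xi)=0$ for $\xi\le n_k/3$;
\item[(b)] $\int r_j\psi=0$ for $j<k$;
\item[(c)] $|\int r_j\psi-\ve_j\kappa_j|\le C'/n$ for $k\le j\le K$;
\item[(d)] $|\int r_j\psi|\le C_12^{K-j}\kappa_j$ for $K<j\le J$;
\item[(e)] $\int r_j|\psi|\le C'2^{-n}$ for $j>J$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Pi_j$ be the projection that keeps the terms $z^\xi$ with $\xi\le-n_j/2$. Define Laurent polynomials by $h_{k-1}=0$ and
\[
h_j=\Pi_j(Y_j^\tau h_{j-1})+\ve_j(Q_{m,j}-\Pi_jQ_{m,j}),\qquad k\le j\le K.
\]
The two summands have disjoint spectra, and $0\le\widehat{Y_j^\tau}\le\widehat{Y_j}$. By induction, $|\widehat{h_j}|\le\widehat{Q_{m,j}}$. Since $\hat\omega\ge0$ and $\omega Q_{m,j}\ge0$, it follows that
\begin{equation}\label{hbounds}
\|h_j\|_\infty\le4^{j-m},\qquad|\widehat{\omega h_j}|\le W_j,\qquad\deg(\omega h_j)\le pD_j.
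\end{equation}
The polynomial $h_j-\ve_jQ_{m,j}$ has only exponents $\le-n_j/2$, and $\deg\omega\le n_k/9$. So $\int\omega h_j=\ve_jW_j$.

On the other hand, $h_j-Y_j^\tau h_{j-1}$ has only exponents $>-n_j/2$. Hence the expansion of $h_j/Y_j^\tau-h_{j-1}$ at $0$ has only exponents $>n_j/2$. For $\max(k-1,0)\le j\le K$ we conclude that
\begin{equation}\label{tele}
\frac{h_K}{Q^\tau_{j,K}}-h_j=\sum_{i=j+1}^K\frac{h_i/Y_i^\tau-h_{i-1}}{Q^\tau_{j,i-1}}\quad\text{has only exponents }>n_k/2.
\end{equation}
Consequently, for every rational $F$ without a pole at $0$,
\begin{equation}\label{ct}
\big[\omega Fh_K/Q^\tau_{j,K}\big]_0=[\omega Fh_j]_0.
\end{equation}

Fix $L_1=L_1(p,L)$ such that $n_{j+L_1}>pD_j$ for all $j\ge0$, and put $K'=K+L_1$. We take $n'$ so large that $J\ge K'$, and define
\[
\phi=\frac{Q_m^{p-1}h_KG_{K',J}}{Q^\tau_{m,K}},\qquad\psi=\frac{\phi}{\|Q_m\|_p^{p-1}}.
\]
Then $\int Q_j\phi=[Q_j\phi]_0$ for all $j$. The size bound in (a) is immediate. If $k\ge1$, then $m\le k-1$, and the spectral claim follows from \eqref{tele} with $j=k-1$, because $\deg Q_m^{p-1}\le n_k/9$.

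For $j<k$, the function $F=G_{K',J}Q_j/(Q_mQ^\tau_{m,k-1})$ has no pole at $0$, and $Q_j\phi=\omega Fh_K/Q^\tau_{k-1,K}$. Since $h_{k-1}=0$, formula \eqref{ct} gives (b).

For $k\le j\le K$, let $\beta=\beta_{m+1}\cdots\beta_j$ and apply \eqref{ct} with $F=\beta G_{K',J}$. Since $G_{K',J}-1$ vanishes at $0$ to order greater than $pD_K$, we get
\[
\int Q_j\phi=[\omega h_j\beta G_{K',J}]_0=\int\omega h_j\beta.
\]
By Lemma \ref{lem:beta}, this differs from $\ve_jW_j$ by at most $C'W_m/n\le C'W_j/n$. This gives (c).

For $K<j\le J$, put $j_-=\min(j,K')$ and $j_+=\max(j,K')$. Then
\begin{equation}\label{future}
Q_j\phi=\omega h_K\,Q_{K,j_-}\,z^{D_{j_-}-D_j}\,\beta\,G_{j_+,J},
\end{equation}
where now $\beta$ is the product of the $\beta_l$ with $m<l\le K$ or $j_-<l\le j$. The product in front of $G_{j_+,J}$ has a pole of order at most $pD_j$ at $0$. So in computing the constant term we may replace $G_{j_+,J}$ by its Taylor polynomial $T$ of degree $pD_j$. Only the factors with $j<l<j+L_1$ contribute to $T$, each through powers $z^{sn_l}$ with $s\le2pL$. Hence the absolute values of the coefficients of $Q_{K,j_-}T$ sum to at most $C$. We next replace $\beta$ by $1$, using Lemma \ref{lem:beta}, and apply \eqref{hbounds}. This gives
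\[
\Big|\int Q_j\phi\Big|\le CW_K+C'W_m/n\le C_1W_K\le C_12^{K-j}W_j
\]
for large $n$, which is (d).

Finally, \eqref{future} with $j=J$ shows that $|Q_J\phi|\le C'\omega$. For $j>J$, \eqref{pos} then gives $\int Q_j|\phi|\le C'\int\omega Q_{J,j}\le C'2^{-n}W_j$, which is (e).
\end{proof}

\begin{prop}\label{prop:int}
For every $M\ge1$ and $\eta>0$ there is $B=B(p,L,M,\eta)$ such that, if $f=\sum a_jr_j$ is normalized at $k$ and $k\le K\le k+M$, then
\begin{equation}\label{window}
\sum_{j=k}^K\kappa_j|a_j|\le C_1\sum_{j>K}2^{K-j}\kappa_j|a_j|+\eta+B\sup_i\|f\|_{(i)}.
\end{equation}
\end{prop}

\begin{proof}
Take $\psi$ from Lemma \ref{lem:test}, with signs such that $\ve_ja_j=|a_j|$. Put $H=n^2$ and $g=\sum_{j\le k+2H}a_jr_j$. Below, $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, at a rate depending only on $p,L,M$. By (b)--(e),
\begin{equation}\label{pairing}
\sum_{j=k}^K\kappa_j|a_j|\le C_1\sum_{j>K}2^{K-j}\kappa_j|a_j|+\Big|\int g\psi\Big|+o(1).
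\end{equation}
We write $\int g\psi=\sum_i\int g\psi\chi_i$ and consider three ranges of $i$. By (a) and H\"older's inequality,
\begin{equation}\label{holder}
\int|u\psi|\chi_i\le C'n^{8n}\|u\|_{(i)}\|r_m\|_{(i)}^{p-1}\le C'n^{8n}\|u\|_{(i)}.
\end{equation}

\smallskip\noindent{\bf Range 1:} $|i-k|\le H$. Here $\|g-f\|_{(i)}\le C\rho^H$ by \eqref{local}. These indices contribute at most $(2H+1)C'n^{8n}\sup_i\|f\|_{(i)}+o(1)$.

\smallskip\noindent{\bf Range 2:} $i>k+H$. By (e), the terms of $g$ with $j>J$ contribute at most $(2H+L_0)C'2^{-n}$ in total. Since $J\le k+n$, the other terms contribute at most $CC'n^{8n}\rho^{H-n}$, by \eqref{holder} and \eqref{local}. Both bounds are $o(1)$.

\smallskip\noindent{\bf Range 3:} $0\le i<k-H$. We claim that
\begin{equation}\label{past}
\Big|\int g\psi\chi_i\Big|\le CC'n^{8n}\rho_1^{k-i}
\end{equation}
for some $\rho_1=\rho_1(p,L)<1$, so that this range also contributes $o(1)$. For $p\ge2$ this follows from the first inequality in \eqref{holder}, because $\|g\|_{(i)}\le C$ and $\|r_m\|_{(i)}\le C\rho^{k-i}$.

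For $p=1$ we use the oscillation of $\psi$. Let $l=\lfloor(i+k)/2\rfloor$ and
\[
u=r_i\,\frac{\sum_{j\le l}a_jr_j}{\sum_{j\le l}r_j}.
\]
The denominator is at least $1$, and it dominates both $r_i$ and the modulus of the numerator. Hence
\[
|g\chi_i-u|\le2\chi_i\sum_{j>l}r_j,\qquad|u'|\le3\sum_{j\le l}|r_j'|.
\]
So $\|g\chi_i-u\|_1\le C\rho^{l-i}$ by \eqref{local}, and $\|u'\|_1\le3\sum_{j\le l}D_j\le Cn_l$ by Bernstein's inequality. By Jackson's theorem, $u$ lies within $Cn_l/n_k$ in $L^1$ of a trigonometric polynomial of degree at most $n_k/3$. By (a), that polynomial integrates to zero against $\psi$. Together with \eqref{sizes}, this proves \eqref{past}.

\smallskip
It remains to insert the three estimates into \eqref{pairing} and to fix $n$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (lower bound, integer $p$)]
Take $\eta=2^{-L_0-3}$, an integer $M>2^{L_0+1}C_1(C_1+2)$, and the corresponding $B$. By Lemma \ref{lem:reduce}(i), it suffices to rule out a sum $f$, normalized at some $k$, with $B\sup_i\|f\|_{(i)}\le\eta$.

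For such an $f$ put $x_j=\kappa_j|a_j|\in[0,1]$. Inequality \eqref{window} with $K=k+M$ gives $\sum_{j=k}^{k+M}x_j\le C_1+1$. Summing \eqref{window} over $K=k,\ldots,k+M-1$, we obtain
\[
Mx_k\le C_1\Big(\sum_{j=k+1}^{k+M}x_j+1\Big)+2M\eta\le C_1(C_1+2)+2M\eta<2^{-L_0}M.
\]
This contradicts $x_k=\kappa_k\ge2^{-L_0}$.
\end{proof}

\section{Lower bound for non-integer $p$}\label{sec:nonint}

Now $p>1$ and $n_{j+1}/n_j\ge q>2\cos(\pi/7)$. In place of positivity we use the scarcity of additive relations among the frequencies. Call an index $j\ge k$ a \emph{successor} of $k$, and write $j\succ k$, if
\[
|D_j-n_{j+1}-D_k|\le n_k/3.
\]
The intervals $[D_k-n_k/3,D_k+n_k/3]$ are disjoint, so each $j$ is a successor of at most one index. Moreover,
\begin{equation}\label{three}
j\succ k\quad\text{implies}\quad j\ge k+3.
\end{equation}
Indeed, for $k\le j\le k+2$ we have $n_{j+1}-(D_j-D_k)\ge\min(1,q-1,q^2-q-1)\,n_{k+1}>n_k/3$.

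\begin{prop}\label{prop:succ}
For every $\eta>0$ there is $B=B(p,q,\eta)$ with the following property. If $f=\sum b_jQ_j$ is a finite real sum with $|b_j|\le1/\|Q_j\|_p$ for all $j$, then for every $k\ge0$,
\[
|b_k|\le2\sum_{j\succ k}|b_j|+\frac{\eta+B\|f\|_p}{\|Q_k\|_p}.
\]
\end{prop}

\begin{proof}
Take $m$ from \eqref{defm} and put
\[
U=\mathcal K_{D_m}*r_m^{p-1},\qquad\omega=Q_mU,\qquad W=\int\omega.
\]
Then $\|U\|_{p/(p-1)}\le3$, $\omega\ge0$ and $\deg\omega\le3D_m\le\min(n_k/3,D_k)$. By \eqref{major},
\[
W=\int(\mathcal K_{D_m}*Q_m)\,r_m^{p-1}\ge\|Q_m\|_p\ge4^{-L_0}\|Q_k\|_p.
\]
For $n>L_0$ put $J=m+n$, and let
\[
\phi=Uz^{D_k-D_m}G_{m,J},\qquad g=\sum_{j\le J}b_jQ_j.
\]
We estimate $|\int g\phi|$ from both sides.

For $j<k$, the series of $Q_j\phi$ has only exponents $\ge n_k-3D_m>0$, so $\int Q_j\phi=0$. For $k\le j\le J$,
\begin{equation}\label{qphi}
Q_j\phi=\omega z^{D_k-D_j}\beta_{m+1}\cdots\beta_j\,G_{j,J}.
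\end{equation}
The pole at $0$ has order at most $D_j$, and $D_j\le n_{j+1}/(q-1)<\min(2n_{j+1},n_{j+2})$. Thus the constant term does not change if we replace $G_{j,J}$ by $1-2\tau z^{n_{j+1}}$, or by $1$ when $j=J$. After this, dropping the factors $\beta_l$ changes the integral by at most $CW/n$, by Lemma \ref{lem:beta}.

The integral $\int\omega z^{D_k-D_j}$ equals $W$ for $j=k$ and vanishes for $j>k$. The integral $\int\omega z^{D_k-D_j+n_{j+1}}$ has modulus at most $W$ and vanishes unless $j\succ k$. Lemma \ref{lem:growth} gives $\sum_{j\ge k}|b_j|\le C/\|Q_k\|_p$. Altogether,
\begin{equation}\label{below}
|b_k|\le2\sum_{j\succ k}|b_j|+\frac C{n\|Q_k\|_p}+\frac1W\Big|\int g\phi\Big|.
\end{equation}

For the upper estimate, note that $\Phi=z^{D_J}g\phi$ is holomorphic near the closed disc, and $\int g\phi$ is its Taylor coefficient of order $D_J$. Let $\mathcal P$ be the Poisson kernel for the radius $e^{-1/D_J}$. Cauchy's formula on that circle and the subharmonicity of $\log|\Phi|$ give
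\[
\Big|\int g\phi\Big|\le e\int\exp(\mathcal P*\log|\Phi|).
\]
On the unit circle, $|Q_J\phi|\le2\omega$ by \eqref{qphi}. Writing $g=f-\sum_{j>J}b_jQ_j$ and using Lemma \ref{lem:growth}, we get $|\Phi|\le VT$ there, where
\[
V=n^{8n}U|f|+\frac{C\omega}{\|Q_J\|_p},\qquad T=\sum_{j\ge J}2^{-(j-J)/2}Q_{J,j}\ge1.
\]
By Jensen's inequality, with $\delta$ from Lemma \ref{lem:small},
\[
\exp(\mathcal P*\log|\Phi|)\le(\mathcal P*V)\,(\mathcal P*T^\delta)^{1/\delta}.
\]
For $|u|\le1/D_J$ we have $\mathcal P(t)\le C\mathcal P(t-u)$, and $F_{D_J}$ has mass at least $c$ on this interval. Hence $\mathcal P\le C\,\mathcal P*F_{D_J}$. Lemma \ref{lem:small}, applied to translates of the polynomial $\mathcal P*F_{D_J}$, shows that everywhere
\[
\mathcal P*T^\delta\le\sum_{j\ge J}2^{-\delta(j-J)/2}\,\mathcal P*Q_{J,j}^\delta\le C.
\]
Therefore $|\int g\phi|\le C\int V\le C(n^{8n}\|f\|_p+W/\|Q_J\|_p)$. Since $\|Q_J\|_p\ge c2^{n/2}\|Q_k\|_p$, the last term of \eqref{below} is at most
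\[
C\,\frac{n^{8n}\|f\|_p+2^{-n/2}}{\|Q_k\|_p}.
\]
We finish by fixing $n$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (lower bound, non-integer $p$)]
Let $f=\sum a_jr_j=\sum b_jQ_j$ be normalized at $k$. Put $\mathcal S_0=\{k\}$, let $\mathcal S_{s+1}$ be the set of successors of the elements of $\mathcal S_s$, and set
\[
\sigma_s=\|Q_k\|_p\sum_{j\in\mathcal S_s}|b_j|.
\]
By \eqref{three} and Lemma \ref{lem:growth}, $\sigma_s\le C2^{-3s/2}$. We sum the inequality of Proposition \ref{prop:succ} over $\mathcal S_s$. No successor is counted twice, so $\sigma_s\le2\sigma_{s+1}+C(\eta+B\|f\|_p)$. By iteration,
\[
1=\sigma_0\le C2^{-s/2}+C2^s(\eta+B\|f\|_p).
\]
Choose $s$ so that $C2^{-s/2}\le1/3$, and then $\eta$ so that $C2^s\eta\le1/3$. This gives $\|f\|_p\ge c$, and Lemma \ref{lem:reduce}(ii) applies.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

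\begin{proof}[Proof of Theorem \ref{thm:main} (upper bound)]
By \eqref{local}, the triangle inequality and Young's inequality for convolutions on $\Z$,
\[
\int\Big\|\sum_jv_jr_j\Big\|^p=\sum_i\Big\|\sum_jv_jr_j\Big\|_{(i)}^p\le C\sum_i\Big(\sum_j\rho^{|i-j|}\|v_j\|\Big)^p\le C\Big(\frac{1+\rho}{1-\rho}\Big)^p\sum_j\|v_j\|^p.\qedhere
\]
\end{proof}

\begin{remark}
Exponential growth of the frequencies cannot be dispensed with for any $p\ge1$. Suppose that $(n_j)$ is nondecreasing and that the lower bound in \eqref{main} holds for $E=\R$ with a constant $c\in(0,1)$. Since $0\le Q_{k+1}\le4Q_k$,
\[
c\,4^p\int Q_k^p\le\int(4Q_k-Q_{k+1})^p\le4^p\int Q_k^p-\int Q_{k+1}^p.
\]
Thus $\int Q_k^p\le(1-c)^k4^{kp}$. On the other hand, Bernstein's inequality gives $Q_k\ge4^k/2$ for $|t|\le1/(2D_k)$. Hence $kn_k\ge D_k\ge(2^{p+1}\pi)^{-1}(1-c)^{-k}$ for all $k\ge1$.
\end{remark}

\end{document}
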